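\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\PR}{\Pi_{\mathrm R}}
\newcommand{\PL}{\Pi_{\mathrm L}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Circular law for sums of permutations: a short proof]{A short proof of the circular law for sums of random permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

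\begin{abstract}
Consider the sum $S_n^d$ of $d$ independent uniform $n\times n$ permutation matrices. We give a short proof that the empirical spectral distribution of $S_n^d/\sqrt d$ tends to the circular law, in probability, whenever $d\ge\log^5n$. This contains the theorem of Basak, Cook and Zeitouni. One switching estimate shows that either the left or the right small singular vectors are nearly constant outside a small set of coordinates. The integrality of a determinant indexed by this set then bounds their number.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{empirical spectral distribution} (ESD) of a square matrix $A$ is the probability measure $L_A$ that gives equal mass to each eigenvalue of $A$, counted with multiplicity. Random probability measures $\mu_n$ on $\C$ are said to converge weakly to $\mu$, in probability, when $\int f\dd\mu_n\to\int f\dd\mu$ in probability for each bounded continuous $f$. The \emph{circular law} $\mu_\circ$ is the uniform probability measure on the unit disk.

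Let $\pi^1,\dots,\pi^d$ be independent uniform permutations of $[n]=\{1,\dots,n\}$. Let $P^\ell$ be the matrix with ones in the positions $(i,\pi^\ell(i))$ and zeros elsewhere, and put
\[
S=S_n^d:=P^1+\dots+P^d .
\]
We prove the following.

\begin{thm}\label{thm:main}
Suppose that $d=d(n)\ge\log^5n$. Then, as $n\to\infty$, the ESD of $S_n^d/\sqrt d$ converges weakly to $\mu_\circ$, in probability.
\end{thm}

Basak, Cook and Zeitouni \cite{BCZ} established this convergence for $\log^{12}n/(\log\log n)^4\le d=O(n)$. Our main purpose is to give a much simpler proof, and the wider range is a by-product. Beyond textbook linear algebra and analysis, we quote only classical facts about the singular values of a Gaussian matrix, which are stated in Theorem \ref{thm:gauss}.

\begin{rmk}
The hypothesis on $d$ is used only through
\begin{equation}\label{eq:delta}
\delta_n:=d^{-1/4}\log d\,\log n\longrightarrow0 .
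\end{equation}
It implies \eqref{eq:delta} because $\log n\le d^{1/5}$. The argument does not reach arbitrarily slow growth of $d$. Nor does it recover the auxiliary estimates of \cite{BCZ} on the smallest singular value and on the Stieltjes transform, which it does not need.
\end{rmk}

\subsection{Background: small singular values and the circular law}
Girko's method \cite{Girko} expresses the ESD of a matrix through the singular values of its shifts. The difficulty is to show that the small singular values contribute little to the logarithm of the determinant. For i.i.d.\ entries this was done by Bai \cite{Bai} under regularity assumptions, and by Tao and Vu \cite{TV} in general; see the survey \cite{BC}. The sparse case is due to Rudelson and Tikhomirov \cite{RT}. A shorter proof, which exposes independent rows and columns one at a time, was found by Sah, Sahasrabudhe and Sawhney \cite{SSS}. Han and Song \cite{HS} recently gave a second-moment approach for independent entries whose law satisfies a regularity condition that excludes atoms.

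For the uniform random $d$-regular digraph, the circular law was proved by Cook \cite{Cook} for degrees above a power of $\log n$, and by Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY} for slowly growing degrees. He and Huang \cite{HH} identified the limit for fixed $d$, using finite-field estimates, graph expansion and a local law.

For $S_n^d$ with growing $d$, the only proof we know is that of \cite{BCZ}. It has two long parts. The first bounds the smallest singular value by an iterated net argument, a discrepancy estimate and an averaging argument. The second proves a local law by loop equations, concentration on the symmetric group and a bootstrap. Here both parts are replaced by one count of small singular values, valid at all scales, and a comparison with a Gaussian matrix at a fixed scale.

Several of our ingredients come from earlier work. Resampling two rows to produce a Rademacher sum is a central device of \cite{Cook,BCZ}, and we bound such sums by Esseen's Fourier method \cite{Esseen}. The use of integrality to limit the number of small singular values goes back to L\"uck \cite{Luck}. The closest antecedent of our argument is \cite{HH}. There one already finds Gaussian rational shifts, the resulting lower bound on the determinant of the whole matrix, the reduction of Girko's method to a dense set of shifts, and the projections of $e_i-e_j$ on the two bottom singular subspaces. The Gaussian comparison is Lindeberg's method; see \cite{Chatterjee} for its use in random matrix theory, and \cite{BvH} for Gaussian comparison of sums of independent matrices, including permutations. The steps that we believe to be new are the dichotomy of Proposition \ref{prop:loc} and the application of integrality to the small submatrix that it singles out.

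\subsection{Outline of the paper}
Section \ref{sec:outline} states the intermediate results and explains how they fit together. The dichotomy is proved in Section \ref{sec:loc}, and the count of small singular values in Section \ref{sec:count}. Section \ref{sec:gauss} contains the Gaussian comparison. Theorem \ref{thm:main} is deduced in Section \ref{sec:main}.

\subsection{Notational conventions}
We assume $n,d\ge2$. The letter $C$ denotes an absolute constant that may change from line to line. We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $e_1,\dots,e_n$ for the standard basis, and $\un$ for the all-ones vector. The restriction of a vector $y$ to $T\subset[n]$ is $y_T$. Scalars stand for multiples of the identity, and $\preceq$ is the usual order on Hermitian matrices.

\section{Preliminaries and proof outline}\label{sec:outline}

\subsection{Proof overview}
Both $S$ and $S^\tp$ multiply $\un$ by $d$ and preserve $\un^\perp$. Put $m=n-1$, fix a real orthonormal basis of $\un^\perp$, and let $Y$ be the $m\times m$ matrix of $S/\sqrt d$ on this space. The spectrum of $S/\sqrt d$ consists of that of $Y$ and the single eigenvalue $\sqrt d$, so it suffices to study $L_Y$.

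For an $m\times m$ matrix $A$ and $\vep\ge0$ define
\[
F_\vep(A):=\frac1{2m}\log\det(A^*A+\vep^2).
\]
Then $F_0(Y-z)=\int\log|z-\lambda|\,L_Y(\mathrm d\lambda)$ is the logarithmic potential of $L_Y$. We wish to compare it with
\[
U(z):=\int\log|z-\lambda|\,\mu_\circ(\mathrm d\lambda).
\]
There are three steps. First, $F_0(Y-z)$ is close to $F_\vep(Y-z)$ when $\vep$ is small and $\sqrt d\,z$ belongs to the shifted lattice
\[
\Lambda:=\tfrac12+\Z[\ii].
\]
Second, for fixed $\vep>0$, the limit of $F_\vep(Y-z)$ is the same as for a Gaussian matrix. Third, the mesh of $d^{-1/2}\Lambda$ tends to zero, so averaging over small circles lets us pass to general $z$.

\subsection{Control on the small singular values}
Fix $w\in\Lambda$ with $|w|\le d$, and write $M:=S-w$. For $\eta>0$ let $N(\eta)$ be the number of singular values of $\sqrt d\,Y-w$, that is, of $M$ restricted to $\un^\perp$, that lie in $[0,\eta]$.

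\begin{thm}[Counting small singular values]\label{thm:count}
Let $\eta_0:=(400nd^2)^{-2}$. Then
\begin{align}
\E N(\eta)&\le Cn\big((\eta/\sqrt d)^{1/3}+d^{-1/4}\big)&&\text{for all }\eta>0,\label{eq:count1}\\
\E N(\eta)&\le Cn\,\frac{d^{-1/4}\log d}{\log(1/\eta)}&&\text{for }0<\eta\le\eta_0,\label{eq:count2}\\
N(\eta)&=0&&\text{for }0<\eta<(10d)^{-n}.\label{eq:count3}
\end{align}
\end{thm}

Integrating over $\eta$ gives the first step.

\begin{cor}\label{cor:log}
If $0<\vep\le1$, $z\in d^{-1/2}\Lambda$ and $|z|\le\sqrt d$, then
\[
\E\big[F_\vep(Y-z)-F_0(Y-z)\big]\le C(\vep^{1/3}+\delta_n).
\]
\end{cor}

All the probability in Theorem \ref{thm:count} is contained in the next proposition. Let $\PR$ be the orthogonal projection onto the span of the eigenvectors of $M^*M$ that lie in $\un^\perp$ and have eigenvalue at most $\eta^2$. Define $\PL$ in the same way from $MM^*$. Both projections have rank $N(\eta)$.

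\begin{prop}[Localization on one side]\label{prop:loc}
For all $\eta,\theta>0$ there are a random set $T\subset[n]$, a random index $k\in[n]\setminus T$ and a random choice of $\Pi\in\{\PL,\PR\}$ such that
\begin{equation}\label{eq:loc}
\|\Pi(e_p-e_k)\|\le2\theta\quad\text{for all }p\notin T,
\qquad\text{and}\qquad
\E|T|\le Cnd^{-1/4}\Big(1+\frac{\sqrt\eta}{\theta}\Big).
\end{equation}
\end{prop}

The usual approach to invertibility must rule out singular vectors that are nearly constant outside a small set, and this is where nets or expansion enter. We allow such vectors and count them. Integrality applied to all of $M$ gives $N(\eta)\log(1/\eta)\le Cn\log d$, which is too weak. When $\eta$ is tiny, however, \eqref{eq:loc} turns the range of $\Pi$ into an approximate kernel of a $|T|\times|T|$ integer matrix shifted by $w$ or $\bar w$. Integrality applied to that matrix replaces $n$ by $|T|$, which gains the factor $d^{-1/4}$ in \eqref{eq:count2}.

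\subsection{Control on the regularized potential}
Let $\Gamma$ be an $m\times m$ matrix of independent real centered Gaussian variables of variance $1/m$. For part (a) below see \cite[Theorem II.13]{DS}, and for part (b) see \cite{Bai} and \cite[Section 4]{BC}.

\begin{thm}[Classical Gaussian facts]\label{thm:gauss}
\textup{(a)} For $t>0$, $\P(\|\Gamma\|\ge2+t)\le e^{-mt^2/2}$.

\textup{(b)} For each $z\in\C$, the empirical distribution of the singular values of $\Gamma-z$ converges weakly, in probability, to a nonrandom probability measure $\nu_z$. For almost every $z$, $\int\log s\,\nu_z(\mathrm ds)=U(z)$.
\end{thm}

By (a), $\nu_z$ has compact support. Put $U_\vep(z):=\frac12\int\log(s^2+\vep^2)\,\nu_z(\mathrm ds)$. Monotone convergence shows that $U_\vep(z)\to U(z)$ as $\vep\downarrow0$, for almost every $z$. The second step is the following.

\begin{prop}\label{prop:reg}
Fix $z\in\C$ and $\vep>0$. If $n,d\to\infty$, then $\E|F_\vep(Y-z)-U_\vep(z)|\to0$.
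\end{prop}

\section{Localization of small singular vectors}\label{sec:loc}

\subsection{Anti-concentration for Rademacher sums}
Let $\xi_1,\dots,\xi_d$ be independent uniform signs, independent of the permutations. The following bound of Littlewood--Offord type is averaged over the coefficients. For this reason it needs no assumption on their relative sizes.

\begin{lem}\label{lem:LO}
Let $a,b_1,\dots,b_d$ be vectors in a finite-dimensional real Euclidean space, with all $b_\ell\ne0$, and let $X=a+\sum_h\xi_hb_h$. For every $t>0$,
\[
\sum_{\ell=1}^d\P\big(\|X\|\le t\|b_\ell\|\big)\le C(1+t)\sqrt d .
\]
\end{lem}

\begin{proof}
Relabel so that $\|b_1\|\ge\dots\ge\|b_d\|$. Fix $\ell$, put $s=t\|b_\ell\|$, and let $g$ be an independent standard Gaussian vector. Averaging over the signs and then applying H\"older's inequality, we get
\[
e^{-1/2}\,\P(\|X\|\le s)\le\E e^{-\|X\|^2/(2s^2)}=\E e^{\ii\langle g,X\rangle/s}
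\le\E\prod_{h\le\ell}|\cos\gamma_h|\le\max_{h\le\ell}\E|\cos\gamma_h|^\ell,
\]
where $\gamma_h=\langle g,b_h\rangle/s$. For $h\le\ell$, the variable $\gamma_h$ is Gaussian with standard deviation at least $1/t$. Its density is unimodal and bounded by $t$, so the density of $\gamma_h$ modulo $\pi$ is at most $1/\pi+t$. Since $\cos x\le e^{-x^2/2}$ for $|x|\le\pi/2$, it follows that $\E|\cos\gamma_h|^\ell\le(1+t)\sqrt{2\pi/\ell}$. Now sum over $\ell$.
\end{proof}

\subsection{Switching two rows}

\begin{lem}\label{lem:switch}
For distinct $i,j\in[n]$ and all $\eta,\theta>0$,
\[
\P\Big(\|\PL(e_i-e_j)\|>\theta\ \text{ and }\ \|\PR(e_{\pi^1(i)}-e_{\pi^1(j)})\|>\theta\Big)\le\frac C{\sqrt d}\Big(1+\frac\eta{\theta^2}\Big).
\]
\end{lem}

\begin{proof}
Set
\[
u=e_i-e_j,\qquad v_\ell=e_{\pi^\ell(i)}-e_{\pi^\ell(j)},\qquad r=M^*u=-\bar wu+\sum_{\ell=1}^dv_\ell .
\]
The matrix $I-\frac12uu^*$ is the orthogonal projection onto $u^\perp$. Hence
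\[
H:=M^*\big(I-\tfrac12uu^*\big)M+\eta^2
\]
is positive definite, and $M^*M+\eta^2=H+\frac12rr^*$. Define a Euclidean norm by $\|x\|_*^2=x^*H^{-1}x$.

We first prove a deterministic inequality. Since $\PR\preceq2\eta^2(M^*M+\eta^2)^{-1}\preceq2\eta^2H^{-1}$, we have
\[
\|\PR v_1\|^2\le2\eta^2\|v_1\|_*^2 .
\]
Likewise $\PL\preceq2\eta^2(MM^*+\eta^2)^{-1}=2\big(I-M(M^*M+\eta^2)^{-1}M^*\big)$. The Sherman--Morrison formula therefore gives
\[
\|\PL u\|^2\le2\Big(2-r^*\big(H+\tfrac12rr^*\big)^{-1}r\Big)
=2\Big(2-\frac{\|r\|_*^2}{1+\frac12\|r\|_*^2}\Big)=\frac8{2+\|r\|_*^2}.
\]
Multiplying the two bounds yields
\[
\|\PL u\|\,\|\PR v_1\|\,\|r\|_*\le4\eta\,\|v_1\|_* .
\]
Thus the event in the lemma implies $\|r\|_*\le t\|v_1\|_*$, where $t=4\eta/\theta^2$.

For each $\ell$ with $\xi_\ell=-1$, exchange the values $\pi^\ell(i)$ and $\pi^\ell(j)$. This preserves the joint law of the permutations and turns each $v_\ell$ into $\xi_\ell v_\ell$. It changes $M$ by a matrix whose columns are multiples of $u$, so \emph{it does not change $H$}. Using also the symmetry between the $d$ permutations, we obtain
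\[
\P\big(\|r\|_*\le t\|v_1\|_*\big)
=\frac1d\sum_{\ell=1}^d\P\big(\|r\|_*\le t\|v_\ell\|_*\big)
=\frac1d\sum_{\ell=1}^d\P\Big(\Big\|-\bar wu+\sum_{h=1}^d\xi_hv_h\Big\|_*\le t\|v_\ell\|_*\Big).
\]
Condition on the permutations and apply Lemma \ref{lem:LO} in $(\C^n,\|\cdot\|_*)$, regarded as a real space. The right side is then at most $C(1+t)/\sqrt d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:loc}}
Consider the two pseudometrics on $[n]$ given by
\[
a(i,j)=\|\PL(e_i-e_j)\|,\qquad b(i,j)=\|\PR(e_{\pi^1(i)}-e_{\pi^1(j)})\|.
\]
Call an ordered pair \emph{bad} if both distances exceed $\theta$, and let $\beta n^2$ be the number of bad pairs. Choose $j_0$ for which $W=\{i:(i,j_0)\text{ is bad}\}$ has at most $\beta n$ elements, and put
\[
T_a=\{i:a(i,j_0)>2\theta\},\qquad T_b=\{j:b(j,j_0)>2\theta\}.
\]
If $i\in T_a\setminus W$ and $j\in T_b\setminus W$, then $b(i,j_0)\le\theta$ and $a(j,j_0)\le\theta$. By the triangle inequality, $(i,j)$ is bad. Hence $|T_a\setminus W|\,|T_b\setminus W|\le\beta n^2$, and so
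\[
\min(|T_a|,|T_b|)\le\sqrt\beta\,n+\beta n\le2\sqrt\beta\,n .
\]
If $|T_a|\le|T_b|$, take $(T,k,\Pi)=(T_a,j_0,\PL)$. Otherwise take $(T,k,\Pi)=(\pi^1(T_b),\pi^1(j_0),\PR)$. The first assertion of \eqref{eq:loc} holds by construction. The second follows from $\E|T|\le2n\sqrt{\E\beta}$ and Lemma \ref{lem:switch}.\qed

\section{Counting small singular values}\label{sec:count}

\subsection{An arithmetic bound}

\begin{lem}\label{lem:arith}
Let $K=Z-w$, where $Z$ is an $h\times h$ integer matrix and $w\in\Lambda$. If each row of $K$ has Euclidean norm at most $4d$, then the singular values $s_1,\dots,s_h$ of $K$ satisfy
\[
\prod_{j=1}^h\min(1,s_j)\ge(10d)^{-h}.
\]
\end{lem}

\begin{proof}
The matrix $2K$ has entries in $\Z[\ii]$ and is congruent to the identity modulo $2$. Its determinant is therefore a nonzero Gaussian integer, and $\prod_js_j=|\det K|\ge2^{-h}$. On the other hand, by Hadamard's inequality,
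\[
\prod_j\max(1,s_j)^2\le\det(I+KK^*)\le(1+16d^2)^h\le(5d)^{2h}.
\]
Divide the first bound by the square root of the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}
Every row of $M$ has $\ell^1$ norm at most $2d$, so \eqref{eq:count3} follows from Lemma \ref{lem:arith} with $K=M$.

For the other two bounds we apply Proposition \ref{prop:loc}, with a value of $\theta$ chosen below, and bound $N(\eta)$ deterministically in terms of $|T|$. We write the argument for $\Pi=\PR$. If $\Pi=\PL$, it applies verbatim to $M^*=S^\tp-\bar w$, since $S^\tp$ is also a nonnegative integer matrix with row sums $d$, and $\bar w\in\Lambda$. Let $V\subset\un^\perp$ be the range of $\Pi$. For $x\in V$ we have
\begin{equation}\label{eq:V}
\|Mx\|\le\eta\|x\|,\qquad\|x-x_k\un\|\ge\|x\|,\qquad|x_p-x_k|\le2\theta\|x\|\quad(p\notin T).
\end{equation}

\smallskip
\noindent\emph{Proof of \eqref{eq:count1}.}
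The subspace $V_0=\{x\in V:x_p=x_k\text{ for all }p\in T\}$ has dimension at least $N(\eta)-|T|$. Each $x\in V_0$ satisfies $\|x\|^2\le\sum_{p\notin T}|x_p-x_k|^2$. Summing this over an orthonormal basis of $V_0$ gives
\[
N(\eta)-|T|\le\sum_{p\notin T}\|\Pi(e_p-e_k)\|^2\le4\theta^2n .
\]
Choose $\theta=(\eta/\sqrt d)^{1/6}$. Then $\theta^2$ and $d^{-1/4}\sqrt\eta/\theta$ both equal $(\eta/\sqrt d)^{1/3}$, and \eqref{eq:count1} follows from \eqref{eq:loc}.

\smallskip
\noindent\emph{Proof of \eqref{eq:count2}.}
Choose $\theta=\sqrt\eta$, so that $\E|T|\le Cnd^{-1/4}$. Define
\[
K:=(M_{pq}-M_{kq})_{p,q\in T}=(S_{pq}-S_{kq})_{p,q\in T}-w .
\]
The second equality holds because $k\notin T$. The rows of $K$ have $\ell^1$ norm at most $4d$, so Lemma \ref{lem:arith} applies to $K$.

Let $x\in V$ be a unit vector and let $y=x-x_k\un$. By \eqref{eq:V}, $|y_q|\le2\sqrt\eta$ for $q\notin T$, and
\[
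\|y_T\|\ge1-2\sqrt{n\eta}\ge\tfrac12 .
\]
In particular the linear map $x\mapsto y_T$ is injective on $V$. Since $M\un$ is a constant vector, $(My)_p-(My)_k=(Mx)_p-(Mx)_k$. Thus, for $p\in T$,
\[
|(Ky_T)_p|=\Big|(Mx)_p-(Mx)_k-\sum_{q\notin T}(M_{pq}-M_{kq})y_q\Big|\le2\eta+8d\sqrt\eta\le10d\sqrt\eta .
\]
As $\eta\le\eta_0$, this gives
\[
\|Ky_T\|\le20d\sqrt{n\eta}\,\|y_T\|\le\eta^{1/4}\|y_T\| .
\]
The last inequality holds on a subspace of dimension $N(\eta)$. By the min--max principle, $K$ has at least $N(\eta)$ singular values that are at most $\eta^{1/4}$. Lemma \ref{lem:arith} now yields
\[
\tfrac14N(\eta)\log(1/\eta)\le|T|\log(10d).
\]
Taking expectations completes the proof.\qed

\subsection{Proof of Corollary \ref{cor:log}}
Take $w=\sqrt d\,z$ and $\kappa=\sqrt d\,\vep$. Apply the identity
\[
\frac12\log\Big(1+\frac{\kappa^2}{s^2}\Big)=\int_s^\infty\frac{\kappa^2}{\eta^2+\kappa^2}\,\frac{\mathrm d\eta}\eta
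\]
to each singular value $s$ of $\sqrt d\,Y-w$. This gives
\[
\E\big[F_\vep(Y-z)-F_0(Y-z)\big]=\int_0^\infty\frac{\E N(\eta)}m\,\frac{\kappa^2}{\eta^2+\kappa^2}\,\frac{\mathrm d\eta}\eta .
\]
By \eqref{eq:count2} and \eqref{eq:count3}, the range $\eta\le\eta_0$ contributes at most
\[
Cd^{-1/4}\log d\int_{(10d)^{-n}}^{(10d)^{-1}}\frac{\mathrm d\eta}{\eta\log(1/\eta)}=Cd^{-1/4}\log d\,\log n=C\delta_n .
\]
By \eqref{eq:count1}, the range $\eta>\eta_0$ contributes at most
\[
C\vep^{1/3}\int_0^\infty\frac{t^{-2/3}}{1+t^2}\dd t+Cd^{-1/4}\log\Big(1+\frac{\kappa^2}{\eta_0^2}\Big)\le C\vep^{1/3}+Cd^{-1/4}\log(nd).
\]
The last term is at most $C\delta_n$.\qed

\section{Comparison with a Gaussian matrix}\label{sec:gauss}

For an $m\times m$ matrix $A$ write $\mathbf A=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$, so that $F_\vep(A)=\frac1{2m}\log|\det(\mathbf A-\ii\vep)|$. For $\vep>0$ and real $t$, the resolvent $G=(\mathbf A+t\mathbf B-\ii\vep)^{-1}$ has norm at most $1/\vep$. Hence, for $j\ge1$,
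\begin{equation}\label{eq:deriv}
\Big|\frac{\mathrm d^j}{\mathrm dt^j}F_\vep(A+tB)\Big|=\frac{(j-1)!}{2m}\big|\operatorname{Re}\Tr\big[(G\mathbf B)^j\big]\big|\le(j-1)!\,\frac{\|B\|^j}{\vep^j}.
\end{equation}
In particular, $z\mapsto F_\vep(A-z)$ is $1/\vep$-Lipschitz.

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Write $Y=d^{-1/2}\sum_\ell Q_\ell$, where the orthogonal matrix $Q_\ell$ represents $P^\ell$ on $\un^\perp$. For a uniform permutation $\pi$ and real vectors $y,y'\perp\un$,
\[
\E\,y_{\pi(i)}=0,\qquad\E\,y_{\pi(i)}y'_{\pi(j)}=\frac{\langle y,y'\rangle}m\Big(1_{i=j}-\frac1n\Big).
\]
So for real $x,x'\perp\un$ we have $\E\langle x,P^\ell y\rangle=0$ and $\E\langle x,P^\ell y\rangle\langle x',P^\ell y'\rangle=\langle x,x'\rangle\langle y,y'\rangle/m$. That is, the entries of $Q_\ell$ have the same means and covariances as those of $\Gamma$. We may write $\Gamma=d^{-1/2}\sum_\ell\Gamma_\ell$, where the $\Gamma_\ell$ are independent copies of $\Gamma$, independent of the permutations.

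For real matrices $A$ let $f(A)=\exp\big(-(F_\vep(A-z)-U_\vep(z))^2\big)$. By \eqref{eq:deriv}, the third derivative of $f$ in a direction $B$ is at most $C_\vep\|B\|^3$ in absolute value, where $C_\vep$ depends only on $\vep$. Replace $Q_\ell$ by $\Gamma_\ell$, one $\ell$ at a time, and expand $f$ to second order around the sum of the other $d-1$ terms. The Taylor polynomials have equal expectations. Each replacement therefore changes $\E f$ by at most $C_\vep d^{-3/2}(1+\E\|\Gamma\|^3)$. Theorem \ref{thm:gauss}(a) gives $\E\|\Gamma\|^3\le C$, so
\[
|\E f(Y)-\E f(\Gamma)|\le C\,C_\vep\,d^{-1/2}\longrightarrow0 .
\]
By Theorem \ref{thm:gauss}, $F_\vep(\Gamma-z)\to U_\vep(z)$ in probability, so $\E f(\Gamma)\to1$. Thus $\E f(Y)\to1$, which means that $F_\vep(Y-z)\to U_\vep(z)$ in probability.

Finally, $F_\vep\ge\log\vep$, and the arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:moment}
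\E e^{2F_\vep(Y-z)}\le\frac1m\E\Tr\big[(Y-z)^*(Y-z)\big]+\vep^2=1+|z|^2+\vep^2 .
\end{equation}
The variables $F_\vep(Y-z)$ are therefore uniformly integrable, and they converge in $L^1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\rho=d^{-1/4}$, and let $\sigma_\rho$ be the uniform probability measure on the circle $\{|\zeta|=\rho\}$. The logarithmic potential of $L_Y*\sigma_\rho$ is
\[
\Phi_n(z):=\int F_0(Y-z-\zeta)\,\sigma_\rho(\mathrm d\zeta)=\int\log\max(|z-\lambda|,\rho)\,L_Y(\mathrm d\lambda).
\]
The second expression shows that $\Phi_n$ is $1/\rho$-Lipschitz and that $\Phi_n(z)\ge F_0(Y-z)$.

Fix $R>0$ and $0<\vep\le1$. Given $|z|\le R$, choose $z'\in d^{-1/2}\Lambda$ with $|z-z'|\le d^{-1/2}=\rho^2$. The two properties just noted, together with $F_0\le F_\vep$ and the Lipschitz bound from \eqref{eq:deriv}, give
\[
F_0(Y-z')-\rho\le\Phi_n(z)\le F_\vep(Y-z)+\rho/\vep,
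\qquad
|F_\vep(Y-z)-F_\vep(Y-z')|\le\rho/\vep .
\]
For large $n$, depending only on $R$ and the sequence $d(n)$, we have $|z'|\le\sqrt d$. Corollary \ref{cor:log} at the point $z'$ then yields
\begin{equation}\label{eq:final}
\sup_{|z|\le R}\E|\Phi_n(z)-F_\vep(Y-z)|\le C(\vep^{1/3}+\delta_n)+2\rho/\vep .
\end{equation}
Let $n\to\infty$, using \eqref{eq:delta} and Proposition \ref{prop:reg}, and then let $\vep\downarrow0$. We obtain $\E|\Phi_n(z)-U(z)|\to0$ for almost every $z$. These expectations are bounded uniformly for $|z|\le R$ and large $n$, by \eqref{eq:moment} and \eqref{eq:final} with $\vep=1$. So, by dominated convergence,
\[
\E\int_{|z|\le R}|\Phi_n(z)-U(z)|\dd^2z\longrightarrow0\qquad\text{for every }R>0 .
\]

Now let $\psi\in C_c^2(\C)$. By Green's formula,
\[
\int\psi\dd(L_Y*\sigma_\rho)-\int\psi\dd\mu_\circ=\frac1{2\pi}\int\Delta\psi(z)\,\big(\Phi_n(z)-U(z)\big)\dd^2z\longrightarrow0
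\]
in probability. Replacing $L_Y*\sigma_\rho$ by the ESD of $S/\sqrt d$ changes the left side by at most $\rho\|\nabla\psi\|_\infty+2\|\psi\|_\infty/n$, which tends to zero. Hence $\int\psi\dd L_{S/\sqrt d}\to\int\psi\dd\mu_\circ$ in probability. Taking $0\le\psi\le1$ equal to one on the unit disk shows that the mass outside a fixed compact set tends to zero in probability. The convergence thus extends, by uniform approximation on compact sets, to all bounded continuous test functions.\qed

\end{document}
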